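\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title[The Birkhoff spectrum of smooth interval maps]{An elementary proof of the conditional variational principle for the Birkhoff spectrum of smooth interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78, 37C45, 37E05}
\thanks{{\it Keywords}: Birkhoff spectrum, Hausdorff dimension, critical points, horseshoes}

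\begin{document}

\begin{abstract}
We give a short proof of Arima's conditional variational formulas for the Birkhoff spectrum of a continuous function under a topologically exact interval map with non-flat critical points. The proof rests on one object: a partition of the interval into as many pieces as possible, each of which the $n$th iterate maps onto the whole interval. The pieces may contain critical points, because only upper bounds on derivatives are needed. This removes Pesin theory, the specification property and the Uniform Scale Lemma from the argument, and it shows that the map need only be $C^1$. We also recover the locally uniform approximation of the spectrum by uniformly expanding subsystems.
\end{abstract}

\maketitle

\section{Introduction}

Given a continuous map $f$ of $I:=[0,1]$ and a continuous function $\phi:I\to\mathbb{R}$, one can sort the points of $I$ by the time average of $\phi$ along their orbits. This produces the level sets
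\[
B(\alpha):=\Big\{x\in I:\ \frac1n\sum_{k=0}^{n-1}\phi(f^k(x))\to\alpha\text{ as }n\to\infty\Big\}.
\]
An ergodic measure sees only one of them. To compare them all, one studies the Birkhoff spectrum $b(\alpha):=\dim_H B(\alpha)$, where $\dim_H$ is Hausdorff dimension and $\dim_H\emptyset=0$. A conditional variational principle expresses $b(\alpha)$ through the entropies and Lyapunov exponents of the invariant measures that give $\phi$ the mean $\alpha$.

Such principles are due to Barreira and Saussol \cite{BS} in the uniformly expanding case, and to Johansson, Jordan, \"Oberg and Pollicott \cite{JJOP} and Jaerisch and Takahasi \cite{JT} for Markov maps with neutral periodic points. Jordan and Rams \cite{JR} treated piecewise monotone maps without a Markov structure. Critical points were admitted by Chung \cite{Chung} and by Chung and Takahasi \cite{CT}, at the price of hyperbolicity assumptions.

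Recently Arima \cite{Arima} removed these assumptions for topologically exact $C^{1+\epsilon}$ maps with non-flat critical points. That proof, the only one known to us in this generality, works with diffeomorphic pull-backs. For the lower bound it takes them from a version of Katok's lemma \cite[Lemma 2.2]{CRT}, which rests on Pesin theory. It also needs the approximation of invariant measures by ergodic ones, and a construction that joins different Katok horseshoes over a common base. For the upper bound it takes them from the Uniform Scale Lemma of Chung, Rivera-Letelier and Takahasi \cite{CRT}, which rests on cross-ratio estimates and the Koebe principle.

Here we prove the same results without any of these tools, using only textbook facts about entropy and dimension. The H\"older condition on $f'$ turns out to be unnecessary.

\subsection{Main results}
Let $f:I\to I$ be of class $C^1$ and put $\Crit(f):=\{f'=0\}$. We call $c\in\Crit(f)$ \emph{non-flat} if $|u(f(x))|=|v(x)|^{l}$ near $c$ for some $l>1$ and some $C^1$ diffeomorphisms $u,v$ of $\mathbb{R}$ with $u(f(c))=v(c)=0$. Differentiating this identity gives
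\begin{equation}\label{eq:nonflat}
C^{-1}|x-c|^{l-1}\le |f'(x)|\le C|x-c|^{l-1}\quad\text{for $x$ near $c$},
\end{equation}
with a constant $C\geq1$. In particular, $\Crit(f)$ is finite if all critical points are non-flat. We call $f$ \emph{topologically exact} if every nonempty open set is mapped onto $I$ by some iterate.

Write $M(f)$ for the set of invariant Borel probability measures. For $\mu\in M(f)$ let $h(\mu)$ be its entropy, $\chi(\mu):=\int\log|f'|\,d\mu$ its Lyapunov exponent, and $\mu(\phi):=\int\phi\,d\mu$. The possible means form a compact convex set
\[
A=[\alpha_{\min},\alpha_{\max}]:=\{\mu(\phi):\mu\in M(f)\},
\]
and we put $A^\circ:=(\alpha_{\min},\alpha_{\max})$. With the convention $\sup\emptyset=-\infty$, let
\begin{gather*}
D(\alpha):=\sup\Big\{\frac{h(\mu)}{\chi(\mu)}:\mu\in M(f),\ \chi(\mu)>0,\ \mu(\phi)=\alpha\Big\},\\
D_0(\alpha):=\lim_{\epsilon\to0}\ \sup_{|a-\alpha|<\epsilon}D(a),\qquad H:=\sup_{\alpha\in A}D(\alpha).
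\end{gather*}
The function $D_0$ is upper semicontinuous, and $D\le D_0\le H$. Split $A$ into
\[
\cG:=\{\alpha\in A:D_0(\alpha)<H\}\quad\text{and}\quad\cB:=\{\alpha\in A:D_0(\alpha)=H\}.
\]

The next three statements are Theorem 1.1, Corollary 1.2 and Theorem 1.3 of \cite{Arima}, with $C^{1+\epsilon}$ weakened to $C^1$. The first is the main theorem.

\begin{thm}\label{thm:main}
Let $f:I\to I$ be a topologically exact $C^1$ map whose critical points are all non-flat, and let $\phi:I\to\mathbb{R}$ be continuous. Then
\begin{alignat}{2}
b(\alpha)&\geq D_0(\alpha)&\qquad&\text{for }\alpha\in A,\label{eq:lower}\\
b(\alpha)&=D_0(\alpha)&&\text{for }\alpha\in\cG,\label{eq:weak}\\
b(\alpha)&=D(\alpha)&&\text{for }\alpha\in\cG\cap A^\circ.\label{eq:strong}
\end{alignat}
If $H=1$, then $b=D_0$ on all of $A$, and $b=D$ on $A^\circ\setminus\partial\cB$.
\end{thm}

\begin{cor}\label{cor:main}
In the setting of Theorem \ref{thm:main}, the set $\cB$ is nonempty, compact and convex. The spectrum $b$ is nondecreasing on $[\alpha_{\min},\min\cB]$, nonincreasing on $[\max\cB,\alpha_{\max}]$, and continuous on $\cG\cap A^\circ$.
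\end{cor}

Call a set $Y\subset I$ an \emph{expanding set} if it is nonempty and compact, $f(Y)=Y$, and $|(f^n)'|\geq C\lambda^n$ on $Y$ for some $C>0$, $\lambda>1$ and all $n\geq1$.

\begin{thm}\label{thm:approx}
In the setting of Theorem \ref{thm:main}, there are expanding sets $Y_1\subset Y_2\subset\cdots$ such that $\dim_H(B(\alpha)\cap Y_N)\to b(\alpha)$ as $N\to\infty$, uniformly on compact subsets of $\cG\cap A^\circ$. If $H=1$, the convergence is uniform on compact subsets of $A^\circ\setminus\partial\cB$.
\end{thm}

The idea of the proof is that both halves of Theorem \ref{thm:main} require only \emph{upper} bounds on derivatives. To bound $b$ from below we need a Cantor set whose defining intervals are long, and an interval that $f^n$ maps onto $I$ is long if $|(f^n)'|$ is small on it. To bound $b$ from above we need invariant measures with $h-s\chi$ large, so again we want $\chi$ to be small. Critical points do no harm in either case, and there is no reason to avoid them. We therefore cut $I$ into as many intervals as possible that $f^n$ maps onto $I$, injectively or not. This one partition serves as the cover in the upper bound and as the supply of horseshoes in both bounds.

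Several ingredients come from earlier work. Horseshoes with non-monotone branches go back to Misiurewicz \cite{Mis}; see \cite{Buzzi} for a construction from invariant measures. Intervals mapped onto all of $I$ are also concatenated in \cite[Section 2]{CRT}, where they are obtained from Katok's lemma. The passage between invariant measures and weights on blocks of length $n$ follows the Markov case in \cite{JJOP}. The overall plan, with a Moran construction for the lower bound and Bernoulli measures for the upper bound, is that of \cite{JT,Arima}. Lemma \ref{lem:gap} and its proof are taken from \cite[Section 5.3]{Arima}; the device of mixing in a measure of large dimension also appears in \cite{JT}. Lemma \ref{lem:dist} is a form of the first estimate in \cite[Proposition 3.1]{CRT}, where it is one of the steps towards the Uniform Scale Lemma. Our contribution is the partition, and the observation that with it this one-sided estimate is all that is needed. Every lemma is proved below.

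Section \ref{sec:prelim} constructs the partitions, and Section \ref{sec:katok} uses them to attach horseshoes to invariant measures. Sections \ref{sec:lower} and \ref{sec:upper} prove \eqref{eq:lower} and \eqref{eq:weak}. Section \ref{sec:finish} completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}. Section \ref{sec:approx}, which is not needed for the main theorem, proves Theorem \ref{thm:approx}.

\subsection*{Notation and terminology}
From now on $f$ and $\phi$ are as in Theorem \ref{thm:main}.
\begin{itemize}
\item An \emph{interval} is a nondegenerate subinterval of $I$, which may be open, closed or half-open. Its length is $|\cdot|$.
\item $S_n\psi:=\sum_{k=0}^{n-1}\psi\circ f^k$, and $\|\psi\|$ is the supremum norm.
\item $H_\mu(\xi)$ and $H_\mu(\xi\mid\zeta)$ are the entropy and the conditional entropy of finite partitions. Besides the elementary properties of entropy \cite[Chapter 4]{Walters}, we use two facts \cite[Theorems 8.1 and 8.3]{Walters}. The function $h$ is affine on $M(f)$. If $\xi_k$ are finite Borel partitions whose diameters tend to $0$, then $h(\mu,\xi_k)\to h(\mu)$.
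\item The \emph{mass distribution principle} \cite[Chapter 4]{Falconer} states that if a Borel probability measure $m$ satisfies $m(U)\le C|U|^d$ for all sufficiently short intervals $U$, then every Borel set of positive $m$-measure has dimension at least $d$.
\end{itemize}

\section{Preliminary}\label{sec:prelim}

Call an interval $J$ \emph{$n$-full} if $f^n(J)=I$. By exactness, $f$ is onto and collapses no interval to a point. In particular, an $n$-full interval is $(n+1)$-full. If $J$ is an interval and $U\subset f^n(J)$ is a compact interval, the intermediate value theorem gives a compact interval $J'\subset J$ with $f^n(J')=U$. We call any such $J'$ a \emph{pull-back} of $U$ into $J$ by $f^n$. The map $f^n$ need not be injective on it.

\begin{lemma}\label{lem:partition}
There are finite partitions $\cP_n$, $n\geq1$, of $I$ into $n$-full intervals with the following property. For each $\kappa>0$ there is $N(\kappa)\in\mathbb{N}$ such that
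\[
|f^j(W)|\le\kappa\quad\text{whenever }W\in\cP_n\text{ and }0\le j\le n-N(\kappa).
\]
\end{lemma}

\begin{proof}
An $n$-full interval has length at least $\|f'\|^{-n}$. So among the partitions of $I$ into $n$-full intervals, of which $\{I\}$ is one, there is a partition $\cP_n$ with the largest number of elements. No $W\in\cP_n$ contains two disjoint $n$-full intervals, since otherwise we could cut $W$ between them.

By exactness there is $N=N(\kappa)$ such that all intervals of length $\kappa/3$ are $N$-full, because each of them contains a member of a fixed finite family of open intervals. If $|f^j(W)|>\kappa$, then $f^j(W)$ contains two disjoint compact intervals of length $\kappa/3$. Their pull-backs into $W$ are disjoint and $(j+N)$-full. Hence $j+N>n$.
\end{proof}

We fix these partitions. For a continuous $\psi:I\to\mathbb{R}$, let $\var_n\psi$ be the largest oscillation of $S_n\psi$ on an element of $\cP_n$. The lemma gives
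$\var_n\psi\le n\sup_{|x-y|\le\kappa}|\psi(x)-\psi(y)|+2N(\kappa)\|\psi\|$ for every $\kappa>0$. Therefore
\begin{equation}\label{eq:var}
\var_n\psi=o(n).
\end{equation}

An \emph{$r$-horseshoe} is a nonempty family of pairwise disjoint compact $r$-full intervals. For each $W\in\cP_n$ fix a pull-back $W^*$ of $I$ into $W$ by $f^n$. The intervals $W^*$ form an $n$-horseshoe.

Horseshoes can be concatenated. Let $\cJ_j$ be an $r_j$-horseshoe for $j\geq1$, and put $R_j:=r_1+\dots+r_j$ and $R_0:=0$. For $J_i\in\cJ_i$, define $J_1\cdots J_j$ inductively as a pull-back of $J_j$ into $J_1\cdots J_{j-1}$ by $f^{R_{j-1}}$. Then
\begin{equation}\label{eq:itinerary}
f^{R_{i-1}}(J_1\cdots J_j)\subset J_i\qquad(1\le i\le j).
\end{equation}
So different words of length $j$ give disjoint intervals, and these intervals form an $R_j$-horseshoe.

\section{A substitute for Katok's lemma}\label{sec:katok}

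We first check that the partitions $\cP_n$ carry the entropy of every invariant measure.

\begin{lemma}\label{lem:entropy}
For every $\mu\in M(f)$ we have $h(\mu)\le\liminf_{n\to\infty}\frac1nH_\mu(\cP_n)$. In particular, $h(\mu)\le\log\|f'\|$.
\end{lemma}

\begin{proof}
Let $\xi$ be a finite partition of $I$ into intervals whose cut points are not atoms of $\mu$. Let $E_\kappa$ be the closed $\kappa$-neighborhood of the set of cut points. If $j\le n-N(\kappa)$, then each $W\in\cP_n$ lies either in a single element of $f^{-j}\xi$ or in $f^{-j}(E_\kappa)$. Thus $H_\mu(f^{-j}\xi\mid\cP_n)\le\mu(E_\kappa)\log\#\xi$ for these $j$, and
\[
H_\mu\Big(\bigvee_{j=0}^{n-1}f^{-j}\xi\Big)\le H_\mu(\cP_n)+\big(n\mu(E_\kappa)+N(\kappa)\big)\log\#\xi .
\]
Divide by $n$, let $n\to\infty$, and then let $\kappa\to0$. This gives $h(\mu,\xi)\le\liminf_n\frac1nH_\mu(\cP_n)$, and $\xi$ can have arbitrarily small diameter. The last assertion follows from $\#\cP_n\le\|f'\|^n$.
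\end{proof}

In the next statement $\mu$ need not be ergodic or have positive entropy.

\begin{prop}\label{prop:horseshoe}
Let $\mu\in M(f)$, let $\lambda>\chi(\mu)$ be real, and let $\epsilon>0$. For some $r$ there is an $r$-horseshoe with at least $e^{(h(\mu)-\epsilon)r}$ members, on which
\[
|S_r\phi-r\mu(\phi)|\le\epsilon r\quad\text{and}\quad|(f^r)'|\le e^{\lambda r}.
\]
\end{prop}

\begin{proof}
For large $t$, the continuous function $\psi:=\max\{\log|f'|,-t\}$ satisfies $\mu(\psi)<\lambda$, by monotone convergence. Decreasing $\epsilon$, we may assume that $\mu(\psi)+\epsilon\le\lambda$. By Lemma \ref{lem:entropy} and \eqref{eq:var}, we can fix $n$ with
\[
H_\mu(\cP_n)>(h(\mu)-\epsilon)n,\qquad\var_n\phi<\epsilon n,\qquad\var_n\psi<\epsilon n.
\]
For each $k$ choose integers $k_W\geq0$, $W\in\cP_n$, with sum $k$ and with $k_W/k\to\mu(W)$ as $k\to\infty$. Consider the intervals $W_1^*\cdots W_k^*$ for all words in which each $W$ occurs exactly $k_W$ times. They form an $nk$-horseshoe. By Stirling's formula their number is
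\[
\frac{k!}{\prod_Wk_W!}=e^{kH_\mu(\cP_n)+o(k)}.
\]
By \eqref{eq:itinerary}, on these intervals $\frac1kS_{nk}\phi$ lies between $\sum_W\frac{k_W}k\inf_WS_n\phi$ and $\sum_W\frac{k_W}k\sup_WS_n\phi$. As $k\to\infty$, both sums converge to numbers within $\var_n\phi$ of $\mu(S_n\phi)=n\mu(\phi)$. The same holds for $\psi$. Since $\log|(f^{nk})'|\le S_{nk}\psi$, we can take $r=nk$ with $k$ large.
\end{proof}

For $d>0$, say that an $r$-horseshoe $\cJ$ has \emph{type $(\alpha,\epsilon,d)$} if $\#\cJ\geq2$ and, on its members,
\[
|S_r\phi-r\alpha|\le\epsilon r\quad\text{and}\quad|(f^r)'|\le(\#\cJ)^{1/d}.
\]

\begin{cor}\label{cor:type}
\begin{itemize}
\item[(a)] Every $\mu\in M(f)$ satisfies $0\le h(\mu)\le\chi(\mu)\le\log\|f'\|$.
\item[(b)] If $0<d<D_0(\alpha)$, then horseshoes of type $(\alpha,\epsilon,d)$ exist for every $\epsilon>0$.
\end{itemize}
\end{cor}

\begin{proof}
(a) Only Ruelle's inequality $h(\mu)\le\chi(\mu)$ needs proof. The intervals in Proposition \ref{prop:horseshoe} are disjoint and have length at least $e^{-\lambda r}$. Hence $h(\mu)-\epsilon\le\lambda$ for all $\epsilon>0$ and all $\lambda>\chi(\mu)$.

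(b) Take $\mu$ with $|\mu(\phi)-\alpha|<\epsilon/2$ and $h(\mu)>d\chi(\mu)>0$. Apply Proposition \ref{prop:horseshoe} with $\lambda>\chi(\mu)$ and an error $\epsilon'<\epsilon/2$ chosen so that $h(\mu)-\epsilon'>d\lambda$.
\end{proof}

\section{Proof of \eqref{eq:lower} in Theorem \ref{thm:main}}\label{sec:lower}

\begin{prop}\label{prop:lower}
If $0<d<D_0(\alpha)$, then $b(\alpha)\geq d$. Consequently \eqref{eq:lower} holds.
\end{prop}

\begin{proof}
By Corollary \ref{cor:type}(b) there are $r_j$-horseshoes $\cJ_j$ of type $(\alpha,\epsilon_j,d)$ with $\epsilon_j\to0$. Repeating each term of this sequence sufficiently often, we may assume that $r_j+\log\#\cJ_j=o(j)$. Put $R_j:=r_1+\dots+r_j$ and $L_j:=\#\cJ_1\cdots\#\cJ_j$. Since $R_j\geq j$ and $L_j\geq2^j$, we have
\begin{equation}\label{eq:slow}
\frac{R_{j+1}}{R_j}\to1\quad\text{and}\quad\frac{\log L_{j+1}}{\log L_j}\to1 .
\end{equation}

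Send each sequence $(J_j)\in\prod_j\cJ_j$ to the leftmost point $x$ of $\bigcap_jJ_1\cdots J_j$. This map is Borel, being the limit of the left endpoints. Let $m$ be the image under it of the product of the uniform distributions on the $\cJ_j$. By \eqref{eq:itinerary}, each such point $x$ satisfies
\[
|S_{R_j}\phi(x)-R_j\alpha|\le\sum_{i\le j}\epsilon_ir_i=o(R_j).
\]
Together with \eqref{eq:slow}, this gives $x\in B(\alpha)$. So $m(B(\alpha))=1$.

The $L_j$ intervals $J_1\cdots J_j$ are disjoint, and each has mass $1/L_j$. Each has length at least $L_j^{-1/d}$, since it is $R_j$-full and $|(f^{R_j})'|\le L_j^{1/d}$ on it. An interval $U$ with $L_{j+1}^{-1/d}\le|U|<L_j^{-1/d}$ contains none of them, so it meets at most two. For any $0<d'<d$ and all large $j$, \eqref{eq:slow} now yields
\[
m(U)\le2L_j^{-1}\le2L_{j+1}^{-d'/d}\le2|U|^{d'}.
\]
The mass distribution principle gives $b(\alpha)\geq d'$, and we let $d'\to d$.
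\end{proof}

So far we have made no assumption on the critical set. Thus \eqref{eq:lower} holds for every topologically exact $C^1$ map.

\section{Proof of \eqref{eq:weak} in Theorem \ref{thm:main}}\label{sec:upper}

\subsection{Auxiliary lemmas}
On $W\in\cP_n$ the derivative of $f^n$ may vanish, but it is never much larger than $1/|W|$. This is the only place where the proof of Theorem \ref{thm:main} uses non-flatness.

\begin{lemma}\label{lem:dist}
The numbers $\Delta_n:=\max_{W\in\cP_n}|W|\sup_W|(f^n)'|\geq1$ satisfy $\log\Delta_n=o(n)$.
\end{lemma}

\begin{proof}
For an interval $U$ put $\rho(U):=|U|\sup_U|f'|/|f(U)|$. There is $C_0\geq1$ such that $\rho(U)\le C_0$ whenever $U$ lies in a sufficiently small neighborhood of a critical point $c$. Indeed, let $t:=\sup_{x\in U}|x-c|$, so that $t\geq|U|/2$. The quarter of $U$ farthest from $c$ stays at distance at least $t/2$ from $c$, and $f$ is monotone on it. Hence \eqref{eq:nonflat} gives
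\[
|f(U)|\geq C^{-1}(t/2)^{l-1}|U|/4\quad\text{and}\quad\sup_U|f'|\le Ct^{l-1}.
\]

Fix $T\in\mathbb{N}$. No critical point is periodic, since it would then be attracting, contrary to exactness. So we can choose $\delta>0$ such that the bound above holds in the $\delta$-neighborhood $V_c$ of each critical point $c$, and $f^i(V_c)\cap V_c=\emptyset$ for $1\le i<T$. An interval of length at most $\delta/2$ that lies in no $V_c$ stays at distance at least $\delta/2$ from $\Crit(f)$. At that distance $\log|f'|$ is uniformly continuous. Hence there is $\kappa\in(0,\delta/2)$ such that $\rho(U)\le e^{1/T}$ whenever $|U|\le\kappa$ and $U$ lies in no $V_c$.

Let $W\in\cP_n$, where $n>N:=N(\kappa)$. The chain rule and a telescoping product give
\[
|W|\sup_W|(f^n)'|\le\|f'\|^{N}\,|f^{n-N}(W)|\prod_{j=0}^{n-N-1}\rho(f^j(W)).
\]
All intervals $f^j(W)$ appearing here have length at most $\kappa$, by Lemma \ref{lem:partition}. For each $c$, the times $j$ with $f^j(W)\subset V_c$ are at least $T$ apart. Therefore
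\[
\Delta_n\le\|f'\|^{N}e^{n/T}C_0^{(n/T+1)\#\Crit(f)}.
\]
Since $T$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:measure}
Let $\emptyset\neq\cQ\subset\cP_n$ and $s\geq0$. There is $\mu\in M(f)$ such that $\mu(\phi)$ lies in the convex hull of the values of $\frac1nS_n\phi$ on $\bigcup\cQ$, and
\[
\sum_{W\in\cQ}|W|^s\le\Delta_n^s\,e^{n(h(\mu)-s\chi(\mu))}.
\]
\end{lemma}

\begin{proof}
Put $g:=f^n$, $\Sigma:=\sum_{W\in\cQ}|W|^s$ and $p_W:=|W|^s/\Sigma$. Let $X$ be the compact set of points whose $g$-orbit stays in $\bigcup_{W\in\cQ}W^*$. The itinerary map $X\to\cQ^{\mathbb{N}}$ is continuous and carries $g$ to the shift. It is onto by \eqref{eq:itinerary}. So the Bernoulli measure with weights $p_W$ is the image of a $g$-invariant probability measure $\nu$ on $X$: take any probability measure with this image, and then a weak limit point of its Ces\`aro averages under $g$. We have $\nu(W^*)=p_W$. Since entropy does not increase under factors, $h(g,\nu)\geq-\sum_Wp_W\log p_W$.

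Let $\mu:=\frac1n\sum_{j=0}^{n-1}f^j_*\nu\in M(f)$. Then $\mu(\phi)=\nu(\frac1nS_n\phi)$, which proves the first claim. The systems $(g,\nu)$ and $(g,f^j_*\nu)$ are factors of each other, so $nh(\mu)=h(g,\mu)=h(g,\nu)$. Moreover,
\[
n\chi(\mu)=\int\log|g'|\,d\nu\le\sum_Wp_W\log\frac{\Delta_n}{|W|}.
\]
Hence
\[
n(h(\mu)-s\chi(\mu))\geq\sum_Wp_W\log\frac{|W|^s}{p_W}-s\log\Delta_n=\log\Sigma-s\log\Delta_n.\qedhere
\]
\end{proof}

Taking $s=0$ and $\cQ=\cP_n$ with $n$ large, we get a measure of positive entropy. With Corollary \ref{cor:type}(a), this shows that $0<H\le1$.

\subsection{Upper bound of the Birkhoff spectrum}
For $0\le s<H$ and $a\in A$ define
\[
F_s(a):=\sup\{h(\mu)-s\chi(\mu):\mu\in M(f),\ \mu(\phi)=a\}.
\]
Since $h$ and $\chi$ are bounded and affine, $F_s$ is finite and concave. In particular, it is continuous on $A^\circ$. By Corollary \ref{cor:type}(a),
\begin{equation}\label{eq:As}
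A_s:=\{a\in A:D(a)>s\}=\{a\in A:F_s(a)>0\},
\end{equation}
and this set is nonempty and convex. As $F_0\geq0$, concavity also gives $A_0\supset A^\circ$. Thus $D>0$ on $A^\circ$ and $D_0\geq0$ on $A$.

\begin{lemma}\label{lem:gap}
Let $\alpha\in A$ and $D_0(\alpha)<s<H$. There are $\delta,\epsilon>0$ such that $h(\mu)-s\chi(\mu)\le-\epsilon$ for all $\mu\in M(f)$ with $|\mu(\phi)-\alpha|\le\delta$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $F_s\le0$ on $A\cap[\alpha-2\delta,\alpha+2\delta]$. Choose $\beta\in A_s$, and $\theta\in(0,1)$ with $\theta(\alpha_{\max}-\alpha_{\min})\le\delta$. If $a\in A$ and $|a-\alpha|\le\delta$, then
\[
0\geq F_s((1-\theta)a+\theta\beta)\geq(1-\theta)F_s(a)+\theta F_s(\beta).
\]
So we can take $\epsilon:=\theta F_s(\beta)$.
\end{proof}

\begin{prop}\label{prop:upper}
If $\alpha\in\cG$, then $b(\alpha)\le D_0(\alpha)$. Consequently \eqref{eq:weak} holds.
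\end{prop}

\begin{proof}
Let $D_0(\alpha)<s<H$, and take $\delta,\epsilon$ from Lemma \ref{lem:gap}. Let $\cQ_n$ consist of those $W\in\cP_n$ on which $|S_n\phi-n\alpha|\le\delta n$ everywhere. Lemmas \ref{lem:measure}, \ref{lem:gap} and \ref{lem:dist} give
\[
\sum_{W\in\cQ_n}|W|^s\le\Delta_n^se^{-\epsilon n}=e^{-\epsilon n+o(n)},
\]
which is summable in $n$. By \eqref{eq:var}, each point of $B(\alpha)$ lies in an element of $\cQ_n$ for all large $n$. So for every $k$ the family $\bigcup_{n\geq k}\cQ_n$ covers $B(\alpha)$, and the $s$-dimensional Hausdorff measure of $B(\alpha)$ is zero. Let $s\to D_0(\alpha)$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{sec:finish}

What remains follows from the concavity of $F_s$. By the definition of $D_0$, for $0\le s<H$ we have
\begin{equation}\label{eq:closure}
\{D_0>s\}\subset\overline{A_s}\subset\{D_0\geq s\}.
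\end{equation}
Hence $\cB=\bigcap_{0\le s<H}\overline{A_s}$ is a nested intersection of nonempty compact convex sets, and it has these three properties itself.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have proved \eqref{eq:lower} and \eqref{eq:weak}. For \eqref{eq:strong}, let $\alpha\in\cG\cap A^\circ$. By Lemma \ref{lem:gap} and $h\geq0$, there is $c>0$ such that $\chi(\mu)\geq c$ whenever $\mu(\phi)=\alpha$. If $D(\alpha)<s<H$, it follows that
\[
F_s(\alpha)\le(D(\alpha)-s)c<0.
\]
By continuity, $F_s<0$ near $\alpha$, and so $D_0(\alpha)\le s$ by \eqref{eq:As}. Thus $D_0(\alpha)=D(\alpha)$, and \eqref{eq:strong} follows from \eqref{eq:weak}.

Now suppose that $H=1$. On $\cB$ we have $1=D_0\le b\le1$, so $b=D_0$ on all of $A$. Since $A_s$ is convex and $\cB\subset\overline{A_s}$, the interior of $\cB$ lies in $A_s$ for every $0\le s<1$. Hence $D=1=b$ on the interior of $\cB$. Every other point of $A^\circ\setminus\partial\cB$ belongs to $\cG$ and is covered by \eqref{eq:strong}.
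\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $\alpha_{\min}\le a<a'\le\min\cB$. If $0\le s<D_0(a)$, the convex set $\overline{A_s}$ contains $a$ and $\cB$, and hence $a'$. So \eqref{eq:closure} gives $D_0(a')\geq D_0(a)$. As $a\in\cG$, we obtain $b(a')\geq D_0(a')\geq D_0(a)=b(a)$. The other side of $\cB$ is symmetric.

By \eqref{eq:As} and the continuity of $F_s$, the function $D$ is lower semicontinuous on $A^\circ$, while $D_0$ is upper semicontinuous. On $\cG\cap A^\circ$ both are equal to $b$.
\end{proof}

\section{Proof of Theorem \ref{thm:approx}}\label{sec:approx}

Here we do need lower bounds on derivatives. They can be obtained afterwards, by discarding branches of a horseshoe. For piecewise monotone maps, horseshoes with monotone branches go back to Misiurewicz and Szlenk \cite{MS}. The next lemma takes over the role of the common-base version of Katok's lemma in \cite[Section 3]{Arima}.

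\subsection{Construction of expanding sets}
Since $\Crit(f)$ is finite, $f$ is finite-to-one, and every iterate of $f$ has finitely many critical points. Suppose that a map $G$ sends each member of a family of disjoint compact subintervals of $V$ diffeomorphically onto $V$. The \emph{cylinders of depth $k$} are then the images of $V$ under compositions of $k$ inverse branches of $G$.

\begin{lemma}\label{lem:expand}
Let $\cJ$ be an $n$-horseshoe of type $(\alpha,\epsilon,d')$, and let $0<d<d'$. There is a finite set $E$ with the following property. For every compact interval $V\subset(0,1)\setminus E$ there are $r\in\mathbb{N}$ and a family $\cE$ of at least two disjoint compact subintervals of $V$, each mapped onto $V$ by $f^r$, on which
\begin{equation}\label{eq:expand}
|S_r\phi-r\alpha|\le2\epsilon r\quad\text{and}\quad2\le|(f^r)'|\le(\#\cE)^{1/d}.
\end{equation}
\end{lemma}

\begin{proof}
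We first remove the critical points. Put $g:=f^n$, $M:=\#\cJ$ and $Z:=\Crit(g)$. Choose $j_0\geq1$ with $M^{j_0}\geq2\#Z$, and let $E:=\bigcup_{i=1}^{j_0}g^i(Z)$. Start from $\cE_0:=\{V\}$. To obtain $\cE_j$, pull each member of $\cE_{j-1}$ back by $g$ into each member of $\cJ$, and discard the pull-backs that meet $Z$. The pull-backs are disjoint, so at most $\#Z$ of them are discarded at each step. None is discarded if $j\le j_0$, because $V\cap E=\emptyset$. Therefore
\[
\#\cE_j\geq M^j\Big(1-\#Z\sum_{i>j_0}M^{-i}\Big)\geq M^j/2 .
\]
Choose $N$ with $f^N(V)=I$. Discard the members of $\cE_j$ that contain one of the finitely many critical values of $f^N$, and pull the others back into $V$ by $f^N$. Put $q:=N+nj$ and $G:=f^q$. If $j$ is fixed large enough, we get a family $\cF$ of $m\geq\max\{4,M^j/3\}$ disjoint compact subintervals of $V$. The map $G$ sends each of them diffeomorphically onto $V$, and on them
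\[
|S_q\phi-q\alpha|\le2\epsilon q\quad\text{and}\quad0<|G'|\le\|f'\|^NM^{j/d'}\le(m/2)^{1/d}.
\]

We next obtain expansion. The $m^k$ cylinders of depth $k$ are not $qk$-full, so by exactness their lengths tend to $0$ uniformly as $k\to\infty$. Since $\log|G'|$ is uniformly continuous on $\bigcup\cF$, the oscillation of $\log|(G^k)'|$ on these cylinders is $o(k)$, uniformly (compare \cite[Lemma 1]{JJOP}). At least half of them have length at most $2|V|m^{-k}$; let $\cE$ be the family of these. On its members the mean value theorem gives $|(G^k)'|\geq m^ke^{-o(k)}\geq2$ for large $k$. As $\#\cE\geq(m/2)^k$, we obtain \eqref{eq:expand} with $r=qk$.
\end{proof}

\begin{prop}\label{prop:local}
Let $\alpha_0\in A^\circ$ and $0<d<D(\alpha_0)$. There are an expanding set $Y$ and $\eta>0$ such that $\dim_H(B(\alpha)\cap Y)\geq d$ whenever $|\alpha-\alpha_0|<\eta$.
\end{prop}

\begin{proof}
Fix $d'\in(d,D(\alpha_0))$. By \eqref{eq:As} and the continuity of $F_{d'}$, we have $D(\alpha_0\pm3\eta)>d'$ for some $\eta>0$. Corollary \ref{cor:type}(b) provides horseshoes of types $(\alpha_0\pm3\eta,\eta,d')$. Apply Lemma \ref{lem:expand} to both, with the same $V$, to get families $\cE_+$ and $\cE_-$. Replacing a family by its cylinders of a given depth preserves \eqref{eq:expand}, so we may assume that both have the same $r$. Then $\frac1rS_r\phi\geq\alpha_0+\eta$ on the members of $\cE_+$, and $\frac1rS_r\phi\le\alpha_0-\eta$ on those of $\cE_-$. In particular, the members of $\cE:=\cE_+\cup\cE_-$ are disjoint. Let $\gamma>0$ be the least distance between two of them.

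Put $G:=f^r$, and let $X$ be the set of points whose $G$-orbit stays in $\bigcup\cE$. Since $|G'|\geq2$ there, $G|_X$ is conjugate to the full shift on $\cE$. The set $Y:=\bigcup_{i=0}^{r-1}f^i(X)$ is compact, satisfies $f(Y)=Y$, and contains no critical point. By the chain rule it is an expanding set.

For $t\in[0,1]$, let $\nu_t$ be the Bernoulli measure on $X$ with weight $t/\#\cE_+$ on each member of $\cE_+$ and weight $(1-t)/\#\cE_-$ on each member of $\cE_-$. The mean $\nu_t(\frac1rS_r\phi)$ is continuous in $t$. So if $|\alpha-\alpha_0|<\eta$, it equals $\alpha$ for some $t$. For this $t$, the ergodic theorem gives $\nu_t(B(\alpha)\cap Y)=1$.

By \eqref{eq:expand}, every cylinder $C$ of depth $k\geq0$ satisfies $\nu_t(C)\le(\sup_C|(G^k)'|)^{-d}$. In particular, $\nu_t$ has no atoms. Let $U$ be an interval containing at least two points of $X$, and let $C$ be the deepest cylinder containing $U\cap X$, say of depth $k$. Then $G^k(U\cap C)$ meets two members of $\cE$, so $|U|\sup_C|(G^k)'|\geq\gamma$. Hence $\nu_t(U)\le\nu_t(C)\le(|U|/\gamma)^d$, and the mass distribution principle finishes the proof.
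\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}
If $A^\circ=\emptyset$, we need only one expanding set. Since $H>0$, Corollary \ref{cor:type}(b) and Lemma \ref{lem:expand} give a family $\cE$, from which we form $Y$ as above.

Suppose that $A^\circ\neq\emptyset$. For each rational $d\in(0,H)$, cover $A_d\cap A^\circ$ by countably many of the neighborhoods given by Proposition \ref{prop:local}. List the expanding sets obtained for all these $d$ in one sequence, and let $Y_N$ be the union of the first $N$. A finite union of expanding sets is an expanding set.

Let $K$ be a compact subset of $\cG\cap A^\circ$ or, if $H=1$, of $A^\circ\setminus\partial\cB$. By Theorem \ref{thm:main}, $b=D_0=D>0$ on $K$. Given $\epsilon>0$ and $\alpha_0\in K$, choose a rational $d>0$ with $b(\alpha_0)-\epsilon<d<b(\alpha_0)$. Since $D_0$ is upper semicontinuous, $\alpha_0$ has a neighborhood in $K$ on which, for all large $N$,
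\[
b(\alpha)-\epsilon<d\le\dim_H(B(\alpha)\cap Y_N)\le b(\alpha).
\]
Finitely many such neighborhoods cover $K$, so the convergence is uniform on $K$. \qed

\begin{thebibliography}{99}

\bibitem{Arima}
Y.~Arima.
\newblock Uniform hyperbolic approximation and conditional variational principle of the Birkhoff spectrum for smooth interval maps.
\newblock arXiv:2611.40229, 2026.

\bibitem{BS}
L.~Barreira and B.~Saussol.
\newblock Variational principles and mixed multifractal spectra.
\newblock {\em Trans. Amer. Math. Soc.}, 353:3919--3944, 2001.

\bibitem{Buzzi}
J.~Buzzi.
\newblock A minicourse on entropy theory on the interval.
\newblock arXiv:math/0611337, 2006.

\bibitem{Chung}
Y.~M. Chung.
\newblock Birkhoff spectra for one-dimensional maps with some hyperbolicity.
\newblock {\em Stoch. Dyn.}, 10:53--75, 2010.

\bibitem{CRT}
Y.~M. Chung, J.~Rivera-Letelier, and H.~Takahasi.
\newblock Large deviation principle in one-dimensional dynamics.
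\newblock {\em Invent. Math.}, 218:853--888, 2019.

\bibitem{CT}
Y.~M. Chung and H.~Takahasi.
\newblock Multifractal formalism for Benedicks--Carleson quadratic maps.
\newblock {\em Ergodic Theory Dynam. Systems}, 34:1116--1141, 2014.

\bibitem{Falconer}
K.~Falconer.
\newblock {\em Fractal Geometry: Mathematical Foundations and Applications}.
\newblock Wiley, second edition, 2003.

\bibitem{JT}
J.~Jaerisch and H.~Takahasi.
\newblock Mixed multifractal spectra of Birkhoff averages for non-uniformly expanding one-dimensional Markov maps with countably many branches.
\newblock {\em Adv. Math.}, 385:107778, 2021.

\bibitem{JJOP}
A.~Johansson, T.~M. Jordan, A.~\"Oberg, and M.~Pollicott.
\newblock Multifractal analysis of non-uniformly hyperbolic systems.
\newblock {\em Israel J. Math.}, 177:125--144, 2010.

\bibitem{JR}
T.~Jordan and M.~Rams.
\newblock Birkhoff spectrum for piecewise monotone interval maps.
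\newblock arXiv:1712.03750, 2017.

\bibitem{Mis}
M.~Misiurewicz.
\newblock Horseshoes for mappings of the interval.
\newblock {\em Bull. Acad. Polon. Sci. S\'er. Sci. Math.}, 27:167--169, 1979.

\bibitem{MS}
M.~Misiurewicz and W.~Szlenk.
\newblock Entropy of piecewise monotone mappings.
\newblock {\em Studia Math.}, 67:45--63, 1980.

\bibitem{Walters}
P.~Walters.
\newblock {\em An Introduction to Ergodic Theory}.
\newblock Graduate Texts in Mathematics 79. Springer, 1982.

\end{thebibliography}

\end{document}
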